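\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introlem}[introthm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kA}{\mathsf{A}}
\newcommand{\kB}{\mathsf{B}}
\newcommand{\kW}{\mathsf{W}}
\newcommand{\md}[1]{\mathrm{mod}\text{-}#1}

\title[Signed exceptional sequences in tubes and in type $B_n/C_n$]{Signed exceptional sequences in tubes and in type $B_n/C_n$: a proof without clusters}
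\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Igusa and Sen found a bijection between the signed exceptional sequences of any given length in the abelian tube of rank $n+1$ and those in a module category of type $B_n$ or $C_n$. We prove their theorem by a direct induction. Each category has $n$ families of $n+1$ signed objects, and corresponding families have perpendicular categories which split in the same way. No cluster theory is used. The same splitting gives the distribution of relatively projective terms on both sides, for every length.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns a coincidence between exceptional sequences in an abelian tube and exceptional sequences of Dynkin type $B_n/C_n$. It appears only when signs are allowed.

We begin with the definitions. Let $\cA$ be a tube or the category $\md\Lambda$ of finite dimensional modules over a finite dimensional hereditary algebra, or a finite product of such categories. Objects are taken up to isomorphism and $\Ext$ means $\Ext^1$. An object $E$ is \emph{exceptional} if its endomorphism ring is a division ring and $\Ext(E,E)=0$. Its \emph{perpendicular category} is
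\[
E^\perp=\{Y\in\cA\,:\,\Hom(E,Y)=0=\Ext(E,Y)\}.
\]
This is closed under kernels, cokernels and extensions, so it is abelian and has the same $\Hom$ and $\Ext$ as $\cA$. A \emph{signed object} of $\cA$ is either an exceptional object or a symbol $P[1]$, where $P$ is exceptional and projective in $\cA$. We put $P[1]^\perp=P^\perp$. A \emph{signed exceptional sequence} \cite{IT} of length $k$ is a sequence $(E_k,\cdots,E_1)$, numbered from the right, in which each $E_j$ is a signed object of the category
\[
E_{j-1}^\perp\cap\cdots\cap E_1^\perp .
\]
If no shifts occur it is an \emph{exceptional sequence}, and $E_j$ is called \emph{relatively projective} if it is projective in the displayed category.

Write $\cW_N$ for the abelian tube of rank $N$. There are $64$ exceptional sequences of length $3$ in $\cW_4$ and only $27$ in type $C_3$. With signs, both numbers become $120$. The main theorem of Igusa and Sen \cite[Theorem C]{IS} says that this always happens.

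\begin{introthm}\label{thm A}
Let $\Lambda$ be hereditary of type $B_n$ or $C_n$, with any orientation. For each $k\le n$, the signed exceptional sequences of length $k$ in $\cW_{n+1}$ are in bijection with those in $\md\Lambda$. The bijections commute with deleting the leftmost term.
\end{introthm}

The proof in \cite{IS} composes three bijections. The theorem of Igusa and Todorov \cite{IT}, applied to a tame algebra containing the tube, turns signed exceptional sequences into ordered rigid objects. The theorem of Buan, Marsh and Vatne \cite{BMV} on cluster tubes turns these into ordered partial clusters of type $B_n/C_n$. Then \cite{IT} is applied again. We use neither theorem. Instead we compare the choices for a single term.

By a \emph{piece of size} $r\ge0$ we mean a category equivalent to one of the following.
\begin{itemize}
\item Kind $\kA$: $\md\Lambda$ with $\Lambda$ hereditary of type $A_r$.
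\item Kind $\kB$: $\md\Lambda$ with $\Lambda$ hereditary of type $B_r$ or $C_r$.
\item Kind $\kW$: the tube $\cW_{r+1}$.
\end{itemize}
All orientations are allowed. We read $B_1=C_1=A_1$, and a piece of kind $\kA$ or $\kB$ and size $0$ is the zero category. The kind is regarded as part of the data.

\begin{introlem}\label{lem B}
Each exceptional object $E$ in a piece $\cA$ of size $r$ can be assigned a \emph{level} $b\in\{1,\cdots,r\}$ so that the following hold.

\emph{(a)} $E^\perp=\cA'\times\cA''$, where $\cA'$ is a piece of the same kind as $\cA$ and of size $r-b$, and $\cA''$ is a piece of kind $\kA$ and size $b-1$.

\emph{(b)} Give $P[1]$ the level of $P$. For each $b$, the numbers of objects of level $b$ are:
\[
\begin{array}{c|ccc}
\text{kind}&\text{exceptional}&\text{of which projective}&\text{signed}\\ \hline
\kA& r+1-b&1&r+2-b\\
\kB& r&1&r+1\\
\kW& r+1&0&r+1
\end{array}
\]
\end{introlem}

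Theorem \ref{thm A} holds because the last two rows end in the same number: at each level, the extra object of the tube takes the place of the shifted projective. The other two columns of the table give the enumeration.

\begin{introthm}\label{thm C}
Give an exceptional sequence $(E_k,\cdots,E_1)$ the weight $\prod z_j$, the product being over those $j$ for which $E_j$ is relatively projective. For $k\le n$ and $\Lambda$ as in Theorem \ref{thm A}, the total weights of the sequences of length $k$ in $\md\Lambda$ and in $\cW_{n+1}$ are, respectively,
\[
\binom nk\prod_{j=1}^k\bigl(n-j+jz_j\bigr)
\qquad\text{and}\qquad
\binom nk\prod_{j=1}^k\bigl(n+2-j+(j-1)z_j\bigr).
\]
\end{introthm}

In \cite{IS} the first formula is proved by counting subgraphs of a path, and the second is obtained for $k=n$ using rooted labeled forests. We do not treat the tree and chord models of \cite{IS}, and we do not claim that our bijection is the same map as theirs.

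Induction through $E^\perp$ is an old method. It was used to count complete exceptional sequences of Dynkin type by Obaid, Nauman, Al-Shammakh, Fakieh and Ringel \cite{ONSFR}, who extend work of Seidel and trace the recursion to Deligne. Igusa \cite{I:prob,I:m} kept track of projectives in this recursion, which then takes the form of the Fomin--Reading recursion \cite{FR}. The Dynkin part of Lemma \ref{lem B} is essentially in these papers. The form of perpendicular categories in a tube is also well known (compare \cite{GL}), and we include proofs of both descriptions. Our contribution is to match the two recursions directly and, for Theorem \ref{thm C}, to order the factors so that the recursion is solved at sight.

\section{Perpendicular categories}\label{sec: perp}

In this section we compute $E^\perp$, first in a tube and then in Dynkin type, and deduce Lemma \ref{lem B}.

\subsection{Perpendicular categories in the tube}\label{ss: tube}

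As in \cite{IS}, we identify $\cW_N$ with the category of finite dimensional nilpotent representations of the quiver with vertices $c\in\ZZ/N$ and arrows $\alpha_c:c+1\to c$. We recall its standard description. For integers $i<j$, let $W_{ij}$ have basis $e_{i+1},\cdots,e_j$, with $e_c$ at vertex $c$. The arrows send each basis vector to the preceding one, and $e_{i+1}$ to $0$. These uniserial objects are all the indecomposables, and two of them are isomorphic exactly when the pairs $(i,j)$ are translates by a multiple of $N$. The Auslander--Reiten translate is $\tau W_{ij}=W_{i-1,j-1}$, and $\Ext(X,Y)$ is dual to $\Hom(Y,\tau X)$.

The image of a map is a quotient of its source and a subobject of its target. Hence
\begin{equation}\label{eq: hom}
\Hom(W_{ij},W_{i'j'})\ne0\iff i\le i'<j\le j'
\end{equation}
for some translate of one of the two pairs by a multiple of $N$. With the same convention,
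\begin{equation}\label{eq: hom ext}
\begin{aligned}
\Hom(W_{0b},W_{ij})\ne0&\iff 0\le i<b\le j,\\
\Ext(W_{0b},W_{ij})\ne0&\iff i<0\le j<b.
\end{aligned}
\end{equation}
So $W_{0b}$ has a self-extension exactly when $b\ge N$. For $b<N$ its composition factors are distinct and its endomorphisms are scalars. Thus the exceptional objects are the $W_{s,s+b}$ with $0\le s<N$ and $1\le b<N$. None is projective, since $W_{i-1,j}\twoheadrightarrow W_{ij}$ does not split.

\begin{lem}\label{lem: tube}
If $E\in\cW_N$ is exceptional of length $b$, then $E^\perp=\cA'\times\cA''$ with $\cA'\simeq\cW_{N-b}$ and $\cA''$ of type $A_{b-1}$. The indecomposables of $\cA''$ are subquotients of $E$.
\end{lem}

\begin{proof}
Rotating the quiver, we may take $E=W_{0b}$. Call the disjoint sets $\{pN,\cdots,pN+b-1\}$, $p\in\ZZ$, \emph{windows} (Figure \ref{fig: windows}). By \eqref{eq: hom ext}, $W_{ij}\notin E^\perp$ exactly when some window contains just one of $i,j$. So the indecomposables of $E^\perp$ fall into two classes.

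(1) Neither $i$ nor $j$ is in a window. On $W_{ij}$, the arrow $\alpha_c$ fails to be injective exactly when $c\equiv i$, and fails to be surjective exactly when $c\equiv j$, modulo $N$. So the direct sums of objects in this class form the category $\cA'$ of nilpotent representations in which $\alpha_0,\cdots,\alpha_{b-1}$ are invertible. Contracting these $b$ arrows gives $\cA'\simeq\cW_{N-b}$.

(2) One window contains both $i$ and $j$, so we may take $0\le i<j<b$. These objects are subquotients of $E$. Their direct sums form the category $\cA''$ of representations of the subquiver $1\leftarrow\cdots\leftarrow b-1$.

Suppose $i\le i'<j\le j'$. A window containing $i,j$ contains $i'$, and a window containing $i',j'$ contains $j$. So by \eqref{eq: hom} there are no nonzero maps between the two classes in either direction. Hence $E^\perp=\cA'\times\cA''$.
\end{proof}

\begin{figure}[htbp]
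\begin{center}
\begin{tikzpicture}[scale=.9]
\fill[gray!25] (-.3,-.15) rectangle (2.3,.15);
\fill[gray!25] (4.7,-.15) rectangle (7.3,.15);
\draw (-.8,0)--(9.8,0);
\foreach \x in {0,...,9}{\fill (\x,0) circle[radius=.6mm]; \draw (\x,-.15) node[below]{\small$\x$};}
\draw[thick] (0,0) .. controls (.4,.8) and (1.6,.8) .. (2,0);
\draw[thick] (3,0) .. controls (4,1.4) and (7,1.4) .. (8,0);
\draw (1,.6) node[above]{$W_{02}\in\cA''$};
\draw (5.5,1.05) node[above]{$W_{38}\in\cA'$};
\end{tikzpicture}
\caption{The windows for $E=W_{03}$ in $\cW_5$, with one object from each factor of $E^\perp$.}
\label{fig: windows}
\end{center}
\end{figure}

\subsection{Perpendicular categories in $\md\Lambda$}

Let $\Lambda$ be hereditary with diagram $\Delta=A_r$, $B_r$ or $C_r$. Number the vertices $1,\cdots,r$ along the diagram so that the double edge, if there is one, joins $r-1$ and $r$. Let $P_v$ be the indecomposable projective at $v$. We use three classical facts.

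\begin{enumerate}
\item[(F1)] A hereditary algebra has finite representation type exactly when its diagram is a union of Dynkin diagrams. Its symmetrized Euler form on $K_0$ is then positive definite, the classes of the indecomposables are the positive roots of the root system of the diagram, and all indecomposables are exceptional \cite{DR}.
\item[(F2)] The indecomposable $\Lambda$-modules are, without repetition, the $\tau^{-s}P_v$ with $0\le s<m_v$. For every orientation, the orbit lengths satisfy $m_v=r$ in types $B_r,C_r$ and $m_v+m_{r+1-v}=r+1$ in type $A_r$. See \cite{DR} and \cite[Section 4]{ONSFR}.
\item[(F3)] For $E$ exceptional, $E^\perp$ is equivalent to the module category of a finite dimensional hereditary algebra \cite{GL}.
\end{enumerate}

The next statement is \cite[Lemma 2]{ONSFR}, where it is proved using slices.

\begin{lem}\label{lem: Dynkin}
If $E=\tau^{-s}P_v$, the diagram of $E^\perp$ is $\Delta$ with the vertex $v$ deleted.
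\end{lem}

\begin{proof}
This is clear for $s=0$, since $P_v^\perp$ consists of the modules which vanish at $v$. In general, let $R(E)\subset K_0(\Lambda)$ be the set of classes $\pm[Y]$ with $Y\in E^\perp$ indecomposable. The map $K_0(E^\perp)\to K_0(\Lambda)$ preserves the Euler form. So, by (F3) and (F1), it is injective and $R(E)$ is an isometric copy of the root system of $E^\perp$.

In $D^b(\md\Lambda)$ every indecomposable is a shifted module. Therefore $R(E)$ is also the set of classes of indecomposables $Y\in D^b(\md\Lambda)$ with $\Hom(E,Y[i])=0$ for all $i$. The autoequivalence $\tau^{-s}$ of $D^b(\md\Lambda)$ takes $P_v$ to $E$, so it gives an isometry $R(P_v)\cong R(E)$. Isometric root systems have the same diagram.
\end{proof}

\subsection{Proof of Lemma \ref{lem B}}

In kind $\kW$, let the level be the length. Then (a) is Lemma \ref{lem: tube} with $N=r+1$, and (b) follows from the list of exceptional objects preceding it.

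In kind $\kB$, give $\tau^{-s}P_b$ level $b$. Deleting vertex $b$ leaves $A_{b-1}$ and $B_{r-b}$ or $C_{r-b}$. So (a) is Lemma \ref{lem: Dynkin} and (b) is (F2).

In kind $\kA$, write $\bar v=r+1-v$. Deleting $v$ leaves $A_{v-1}$ and $A_{\bar v-1}$, so (a) holds for $\tau^{-s}P_v$ with either of the levels $v,\bar v$. We choose $v$ if $s<\bar v$ and $\bar v$ otherwise. The objects of level $b$ are then the $\tau^{-s}P_b$ with $s<\bar b$ and the $\tau^{-s}P_{\bar b}$ with $s\ge b$. The only projective among them is $P_b$. Since $m_{\bar b}-b=\bar b-m_b$ by (F2), their number is
\[
\min(m_b,\bar b)+\max(\bar b-m_b,0)=\bar b=r+1-b.
\]
This proves the lemma.\qed

\section{The bijection between signed exceptional sequences}\label{sec: bijection}

We now prove Theorem \ref{thm A} and give an example. Then we check that embedding the tube in a module category, as is done in \cite{IS}, does not change which signs are allowed.

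\subsection{Proof of Theorem \ref{thm A}}

A signed object $E$ of a product of pieces $\cA_0\times\cdots\times\cA_m$ is a signed object of exactly one factor $\cA_i$. By Lemma \ref{lem B}(a), its perpendicular category is again a product of pieces, which we order as
\begin{equation}\label{eq: split}
E^\perp=\cA_0\times\cdots\times\cA_i'\times\cdots\times\cA_m\times\cA_i''.
\end{equation}

Call two such products $\cA=\cA_0\times\cdots\times\cA_m$ and $\cB=\cB_0\times\cdots\times\cB_m$ \emph{matched} if $\cA_0$ has kind $\kW$, $\cB_0$ has kind $\kB$, all other factors have kind $\kA$, and $\cA_i,\cB_i$ have equal size for every $i$. In particular $\cW_{n+1}$ and $\md\Lambda$ are matched.

For each matched pair, the last column of Lemma \ref{lem B}(b) lets us fix a bijection $E\mapsto F$ from the signed objects of $\cA$ to those of $\cB$ which preserves the index $i$ and the level. By Lemma \ref{lem B}(a), $E^\perp$ and $F^\perp$ are again matched.

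We construct the bijection for all matched pairs by induction on $k$, the case $k=0$ being trivial. A signed exceptional sequence of length $k$ in $\cA$ consists of a signed object $E_1$ and a signed exceptional sequence of length $k-1$ in $E_1^\perp$, and likewise for $\cB$. Send $E_1$ to its partner $F_1$, and send the remaining terms to their image under the bijection for the matched pair $E_1^\perp,F_1^\perp$. This is a bijection. Since $F_j$ depends only on $E_j,\cdots,E_1$, it commutes with deleting the leftmost term.\qed

\medskip

Once the vertices of the pieces are numbered, $E\mapsto F$ can be written down. On the factors $\cA_0,\cB_0$, of size $r$, take
\[
W_{s,s+b}\mapsto\tau^{-s}P_b\quad(0\le s<r),\qquad W_{r,r+b}\mapsto P_b[1].
\]
On factors of kind $\kA$, list the modules $\tau^{-s}P_v$ of level $b$ lexicographically by $(s,v)$, put $P_b[1]$ last, and match the two lists.

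\begin{eg}
Let $\Lambda$ have type $C_3$ with quiver $1\leftarrow2\leftarrow3$. The object $W_{13}\in\cW_4$ goes to $\tau^{-1}P_2$. Writing $S_2$ for the simple $\Lambda$-module at $2$, we have
\[
W_{13}^\perp=\cA'\times\add W_{12},\qquad (\tau^{-1}P_2)^\perp=\add P_3\times\add S_2,
\]
where $\cA'\simeq\cW_2$ has simple objects $W_{03},W_{34}$. The four signed objects $W_{03}$, $W_{34}$, $W_{12}$, $W_{12}[1]$ are matched with $P_3$, $P_3[1]$, $S_2$, $S_2[1]$. Keeping this matching on $\cA'$ at the next step gives
\[
(W_{34},W_{12}[1],W_{13})\mapsto(P_3[1],S_2[1],\tau^{-1}P_2).
\]
\end{eg}

\subsection{Relative projectives and the ambient category}

Suppose $\cW=\cW_{n+1}$ is a tube in $\md\Gamma$ with $\Gamma$ tame hereditary. We tested relative projectivity inside $\cW$, while \cite{IS} tests it in $\md\Gamma$. The two tests agree.

\begin{lem}
Let $(E_j,\cdots,E_1)$ be an exceptional sequence in $\cW$ and let $\mathcal P=E_{j-1}^\perp\cap\cdots\cap E_1^\perp$, formed in $\md\Gamma$. Then $E_j$ is projective in $\mathcal P$ if and only if it is projective in $\mathcal P\cap\cW$.
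\end{lem}

\begin{proof}
Only ``if'' needs proof. Decompose $\mathcal P\cap\cW$ by repeated use of \eqref{eq: split}. Being projective, $E_j$ lies in a factor of kind $\kA$. Each such factor is contained in one which was split off from a tube by some $E_i$ with $i<j$. By Lemma \ref{lem: tube}, $E_j$ is a subquotient of this $E_i$ in $\cW$.

Let $Y\in\mathcal P$ be indecomposable and not in $\cW$. By the structure of $\md\Gamma$ \cite{DR}, either $\Hom(\cW,Y)=0$ ($Y$ preprojective or regular) or $\Ext(\cW,Y)=0$ ($Y$ preinjective). In both cases $\Ext(-,Y)$ is exact on $\cW$. It vanishes on $E_i$, hence on $E_j$. So $\Ext(E_j,-)$ vanishes on all of $\mathcal P$.
\end{proof}

\section{Distribution of relative projectives}\label{sec: count}

This section is not needed for the bijection. As in \cite{I:prob} and \cite[Section 5]{IS}, we count by undoing the last step, which merges two factors. Those papers record the sizes of the factors of type $A$ as a partition. We keep them in the order \eqref{eq: split}, and the count then does not depend on the sizes at all. Pitman's count of forests by coalescence \cite{Pitman} rests on a similar independence.

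\subsection{Proof of Theorem \ref{thm C}}

Start with $\md\Lambda$ or $\cW_{n+1}$, and fix levels and splittings as in Lemma \ref{lem B} for every piece which arises. By \eqref{eq: split}, the perpendicular category of an exceptional sequence $(E_k,\cdots,E_1)$ is an ordered product of $k+1$ pieces. Call the list $(r_0,\cdots,r_k)$ of their sizes the \emph{shape} of the sequence. Its entries are nonnegative and add up to $n-k$. There are $\binom nk$ such lists. So it suffices to show that, for each of them, the total weight of the sequences of that shape is the product over $j$ in the theorem.

We use induction on $k$, the case $k=0$ being trivial. A sequence has shape $(r_0,\cdots,r_k)$ exactly when, for some $0\le i<k$, the sequence $(E_{k-1},\cdots,E_1)$ has shape
\[
(r_0,\cdots,r_i+r_k+1,\cdots,r_{k-1})
\]
and $E_k$ has level $r_k+1$ in factor $i$. By induction, each of these shorter shapes has the same total weight, namely the product over $j<k$. By Lemma \ref{lem B}(b), the choices for $E_k$ in factor $i$ have total weight
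\[
\begin{cases}
r_i+z_k&\text{if } i>0,\\
r_0+r_k+z_k&\text{if $i=0$, in kind $\kB$},\\
r_0+r_k+2&\text{if $i=0$, in kind $\kW$}.
\end{cases}
\]
The sum over $i$ is $n-k+kz_k$ for $\md\Lambda$ and $n+2-k+(k-1)z_k$ for $\cW_{n+1}$. This is the $k$th factor of the product.\qed

\subsection{Numbers and probabilities}

\begin{cor}
Let $k\le n$ and let $\Lambda$ have type $B_n$ or $C_n$.

\emph{(a)} There are $n^k\binom nk$ exceptional sequences of length $k$ in $\md\Lambda$, and $(n+1)^k\binom nk$ in $\cW_{n+1}$.

\emph{(b)} In a uniformly random exceptional sequence $(E_k,\cdots,E_1)$, the events ``$E_j$ is relatively projective'' are independent. Their probabilities are $j/n$ in $\md\Lambda$ and $(j-1)/(n+1)$ in $\cW_{n+1}$.

\emph{(c)} Each of the two sets in Theorem \ref{thm A} has
\[
\binom nk(n+1)(n+2)\cdots(n+k)=\frac{(n+k)!}{k!\,(n-k)!}
\]
elements.
\end{cor}

\begin{proof}
For (a), put all $z_j=1$ in Theorem \ref{thm C}. Dividing the total weight by this number gives the joint probability generating function of the events in (b). It is a product of linear factors in the separate variables, and (b) follows. For (c), put all $z_j=2$, since a relatively projective term has two possible signs.
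\end{proof}

\end{document}
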